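# A first-moment proof that paths maximize the expected range of graph-indexed random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu recently proved the expectation form of the Benjamini–Häggström–Mossel conjecture: among connected bipartite graphs of a given order, the path maximizes the expected range of a uniform homomorphism into $\mathbb Z$. We give a short elementary proof. It keeps Zhu's contraction step and replaces the generating functions, integral estimates and Fourier analysis by one reflection and Jensen's inequality. The same method gives a short proof of the Loebl–Nešetřil–Reed inequality for Lipschitz functions. In both cases the path is the only maximizer.

## 1. Introduction

All graphs are finite and simple, and $P_n$ is the path on $n$ vertices. A *height function* on a connected graph $G=(V,E)$ is a map $f:V\to\mathbb Z$ with $|f(u)-f(v)|=1$ for every edge $uv$. One exists exactly when $G$ is bipartite. A *Lipschitz function* is a map $f:V\to\mathbb Z$ with $|f(u)-f(v)|\le1$ for every edge.

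A *random* function of either kind is chosen uniformly among those that vanish at a fixed root. Everything we measure is unchanged by adding a constant to $f$, so we may move the root freely. The *range* of $f$ is $\max f-\min f$. It equals $|f(V)|-1$, because $f(V)$ is an interval of integers.

**Theorem 1.** *Let $G$ be a connected bipartite graph on $n$ vertices. The expected range of a random height function on $G$ is at most that on $P_n$. Equality holds only if $G$ is a path.*

**Theorem 2.** *The same holds for random Lipschitz functions on any connected graph with $n$ vertices.*

### Previous work

The two inequalities were conjectured by Benjamini, Häggström and Mossel [1] and by Loebl, Nešetřil and Reed [7], respectively. The second was proved up to a constant factor in [7]. Wu, Xu and Zhu [8] proved both for trees, and Bok and Nešetřil [3] proved both for unicyclic graphs. Berger, Ji and Metz [2] obtained partial results on the stronger conjecture of stochastic domination, which we do not address.

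Zhu [9] proved both inequalities in general, and to our knowledge this is the only previous proof. It restricts $f$ to one side of the bipartition, of size $a$, and contracts the clusters on which $f$ is constant. The number $K$ of clusters has mean $(a+1)/2$ for a path. When a certain auxiliary graph has a cycle, Zhu shows that the mean is smaller by at least $1/(2(a-1))$. This step treats odd and even cycles separately and uses a Fourier inequality for boundary conditions [9, §4]. To exploit so small a saving, Zhu then uses a generating-function inequality, an integral envelope for the range of simple random walk, and gamma-function estimates of a parity error [9, §3].

### What is new

We show that, apart from an exactly solvable tree case, the saving is at least the **absolute constant $1/6$** (Lemma 7). The proof looks at five vertices.

A constant saving is large enough to pay for Jensen's inequality. We therefore need only the mean of $K$, and none of the tools from [9, §§3–4] just listed. The analytic part shrinks to one elementary inequality for central binomial coefficients (Lemma 3). For Lipschitz functions we again obtain the saving $1/6$, in place of $2/(7(n-1))$ in [9], and the same elementary inequality finishes the proof.

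The contraction in Lemma 4, the induction built on it, and the use of contraction to pass from Theorem 1 to Theorem 2 are Zhu's ideas. Reflecting components about a level is a standard device; see [1, 4, 9]. We prove everything we use from these sources. Apart from Jensen's inequality and basic graph theory, we quote only the textbook formula for the probability that a simple random walk avoids its starting point.

Section 2 is the complete proof of Theorem 1. Section 3 deduces Theorem 2.

## 2. Proof of Theorem 1

Write $N(G)=\mathbb E|f(V)|$, where $f$ is a random height function on $G$.

### 2.1. The path

Let $u_k=4^{-k}\binom{2k}{k}$, so that $u_{k+1}=\frac{2k+1}{2k+2}u_k$. Define $p:[0,\infty)\to\mathbb R$ by
$$
p(x)=(x+2k)\,u_k\qquad\text{for }2k\le x\le 2k+2,\quad k=0,1,2,\dots
$$
The pieces agree at their endpoints, and the slopes $u_k$ are positive and decreasing. Hence $p$ is increasing and concave.

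A random height function on $P_n$ is a simple random walk. By time reversal, the probability that the walk visits a new site at time $j$ equals the probability that it does not return to its starting point within $j$ steps. That probability is $u_{\lfloor j/2\rfloor}$ [5, §III.3]. Therefore
$$
N(P_n)=\sum_{j=0}^{n-1}u_{\lfloor j/2\rfloor}=p(n).
$$

**Lemma 3.** *For $a=2$, $a=3$ and all real $a\ge4$,*
$$
2p\!\left(\frac a2+\frac13\right)<p(2a).
$$

*Proof.* The right side is concave in $a$, and the left side is linear between consecutive points $a=4k-\frac23$. So it suffices to check $a=2,3,4$ and the points $a=4k-\frac23$ with $k\ge2$. For $a=2,3,4,\frac{22}3$ the inequality reads
$$
\frac83<3,\qquad \frac{11}3<\frac{15}4,\qquad \frac{13}3<\frac{35}8,\qquad 6<\frac{6149}{1024}.
$$
For $a=4k-\frac23$ with $k\ge3$ it reads $8k\,u_k<(16k-\frac{10}3)\,u_{4k-1}$. The sequence $(4j+1)u_j^2$ is increasing, because $(4j+5)(2j+1)^2=(4j+1)(2j+2)^2+1$. Thus $(16k-3)u_{4k-1}^2\ge(4k+1)u_k^2$, and it remains to note that for $k\ge3$,
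$$
\left(16k-\tfrac{10}3\right)^2(4k+1)-64k^2(16k-3)=\frac{192k^2-560k+100}{9}>0. \qquad\square
$$

### 2.2. Clusters

Let $G$ have at least two vertices, with bipartition $V=B\sqcup W$, and put $a=|B|$. Heights on $B$ and on $W$ have opposite parities, so
$$
N(G)=\mathbb E|f(B)|+\mathbb E|f(W)|. \tag{1}
$$

Let $S$ be the connected graph on $B$ in which two distinct vertices are adjacent when they have a common neighbour in $G$. Call an edge of $S$ a *jump* if its ends have different heights. These heights then differ by $2$.

The *clusters* are the components left when all jumps are deleted from $S$. Let $K$ be their number. Let $Q$ be the connected simple graph obtained from $S$ by contracting each cluster to a vertex. For every spanning tree $T$ of $S$,
$$
K\le 1+\#\{\text{jumps in }T\}, \tag{2}
$$
with equality if $S=T$.

**Lemma 4** (Zhu). *The graph $Q$ is bipartite, and $\mathbb E|f(B)|=\mathbb E\,N(Q)$.*

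*Proof.* Put the root in $B$ and condition on the partition into clusters. Then $f/2$ induces a height function on $Q$, so $Q$ is bipartite. It suffices to show that this height function is uniform.

Take any height function $g$ on $Q$ that vanishes at the root's cluster, and set $f=2g$ on $B$. This assignment has exactly the prescribed clusters. The neighbours of a vertex $w\in W$ form a clique in $S$. Since $Q$ has no triangle, they meet either one cluster or two adjacent clusters. There are two choices for $f(w)$ in the first case and one in the second, and the choices for different $w$ do not interact. So the number of extensions to $W$ does not depend on $g$. $\square$

Call the side $B$ *plain* if $G$ is a tree and every vertex of $W$ has degree at most $2$.

**Lemma 5.** *If $B$ is plain, then $K-1\sim\operatorname{Bin}(a-1,\frac12)$ and $\mathbb E\,p(K)=\frac12p(2a)$.*

*Proof.* Here $G$ arises from $S$ by subdividing every edge once and attaching leaves, so $S$ is a tree. The increments of $f$ along the edges of the tree $G$ are independent fair signs. Hence the $a-1$ edges of $S$ are jumps independently with probability $\frac12$, which gives the law of $K$.

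This law depends only on $a$, so we may compute $\mathbb E\,p(K)$ with $G=P_{2a}$. Then $Q$ is always a path, and Lemma 4 gives $\mathbb E\,p(K)=\mathbb E|f(B)|$. Reversing $P_{2a}$ exchanges its two sides, so by (1) this equals $\frac12p(2a)$. $\square$

### 2.3. A constant saving

Fix a list of vertices $v_1,\dots,v_m$, with repetitions allowed. Write $[h_1,\dots,h_m]$ for the number of height functions with $f(v_i)=h_i$ for all $i$, with no root condition imposed.

**Lemma 6** (folding). *Let $t\in\mathbb Z$. Replacing every entry $h_i>t$ by $2t-h_i$ does not decrease $[h_1,\dots,h_m]$. The same holds if we instead replace every entry $h_i<t$.*

*Proof.* The sign of $f-t$ is constant on each component of $G-f^{-1}(t)$. Replace $f$ by $2t-f$ on each component that contains a vertex $v_i$ whose entry is to be changed. Every edge leaving such a component ends at height $t$, so the result is a height function, and it takes the new values. The set $f^{-1}(t)$ is unchanged, so the reflected components can be identified from the result. Hence the map is injective. $\square$

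For a path $x,w,y$ in $G$, folding gives $[0,1,2]\le[0,1,0]$ and $[0,-1,-2]\le[0,-1,0]$. Therefore
$$
\mathbb P(e\text{ is a jump})\le\tfrac12\qquad\text{for every edge }e\text{ of }S. \tag{3}
$$
Together with (2), this gives $\mathbb EK\le(a+1)/2$. The key step improves this bound by $\frac16$.

**Lemma 7.** *If $B$ is not plain, then $a\ge2$ and $\mathbb EK\le\frac a2+\frac13$.*

*Proof.* We first find a vertex $v\in B$ and neighbours $x,y$ of $v$ in $S$, possibly equal, such that $x$ and $y$ are joined by a path $L$ in $S-v$ and
$$
\mathbb P(vx\text{ and }vy\text{ are both jumps})\le\tfrac13. \tag{4}
$$

*Case 1: some vertex of $W$ has three distinct neighbours.* These three vertices form a triangle in $S$ and take at most two different heights. So at most one of them differs in height from both of the others. Let $v$ be the one least likely to do so, let $x,y$ be the other two, and let $L$ be the edge $xy$. Then (4) holds.

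*Case 2: all degrees in $W$ are at most $2$.* Since $B$ is not plain, $G$ has a cycle. Let $x,w,v,w',y$ be consecutive vertices on it with $v\in B$, where $x=y$ if the cycle has length four. The rest of the cycle provides $L$.

Take $v$ as the root. By the symmetry $f\mapsto-f$, we may condition on $f(w)=1$. Only two patterns of heights on $(x,w,v,w',y)$ then make both $vx$ and $vy$ jumps, namely those on the left below. Folding at $t=1$ or $t=-1$ gives
$$
\begin{aligned}
{}[2,1,0,1,2]&\le[0,1,0,1,0]=[0,1,0,-1,0],\\
[2,1,0,-1,-2]&\le\min\bigl\{[0,1,0,-1,-2],\ [2,1,0,-1,0]\bigr\}.
\end{aligned}
$$
The equality holds because $v$ and $y$ are the only neighbours of $w'$. The four patterns on the right are distinct, and none of them makes both edges jumps. So the event in (4) is at most half as likely as its complement, which proves (4).

In either case, extend the path $L+vx$ to a spanning tree $T$ of $S$. Then $T-vx+vy$ is also a spanning tree. Applying (2) to whichever of the two trees has fewer jumps gives
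$$
K\le1+\#\{\text{jumps in }T-vx\}+\mathbf 1\{vx\text{ and }vy\text{ are both jumps}\}.
$$
By (3) and (4), $\mathbb EK\le1+\frac{a-2}2+\frac13=\frac a2+\frac13$. $\square$

The constant in Lemma 7 is best possible: the four-cycle has $a=2$ and $\mathbb EK=\frac43$.

### 2.4. The induction

We prove $N(G)\le p(n)$ by induction on $n$. For $n=1$ both sides equal $1$.

Let $n\ge2$. The graph $Q$ has $K\le a<n$ vertices, so Lemma 4 and the induction hypothesis give
$$
\mathbb E|f(B)|\le\mathbb E\,p(K).
$$
If $B$ is plain, the right side equals $\frac12p(2a)$ by Lemma 5. Otherwise Jensen's inequality, Lemma 7 and Lemma 3 give
$$
\mathbb E\,p(K)\le p(\mathbb EK)\le p\!\left(\frac a2+\frac13\right)<\frac12p(2a).
$$
The same argument applies to $W$. By (1) and the concavity of $p$,
$$
N(G)\le\frac{p(2|B|)+p(2|W|)}2\le p(n)=N(P_n).
$$
Equality forces both sides of the bipartition to be plain. Then $G$ is a tree of maximum degree at most $2$, that is, a path. This proves Theorem 1. $\blacksquare$

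## 3. Lipschitz functions

In this section $f$ is a random Lipschitz function. Define jumps, clusters, $K$ and $Q$ as before, with the graph itself in place of $S$. Inequality (2) still holds.

Lemma 6 holds for Lipschitz functions with $t\in\mathbb Z+\frac12$. To see this, delete the edges whose ends both have heights in $\{t-\frac12,t+\frac12\}$. The sign of $f-t$ is constant on each remaining component. Reflecting any of these components about $t$ preserves both the Lipschitz condition and the set of deleted edges, so the same injection works.

For the two ends of an edge, folding gives $[0,\pm1]\le[0,0]$. Hence
$$
\mathbb P(e\text{ is a jump})\le\tfrac23\qquad\text{for every edge }e. \tag{5}
$$

Call a vertex *lonely* if all its edges are jumps.

**Lemma 8.** *In a connected graph of minimum degree at least $2$, some vertex is lonely with probability at most $\frac12$.*

*Proof.* Fix an edge $vx$, and let $J$ be the event that it is a jump. For $z\in\{v,x\}$ define two events:

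- $D_z$ is the event that $J$ holds and $z$ is not lonely.
- $M_z$ is the event that $z$ is lonely and has both a higher and a lower neighbour.

We claim that $\mathbb P(M_v)\le\mathbb P(D_v)$. Take $v$ as the root. By symmetry it is enough to count functions with $f(x)=-1$. Fold the pattern of heights on $v$ and its neighbours at $t=\frac12$, turning each $1$ into $0$. This sends distinct patterns of $M_v$ to distinct patterns of $D_v$, which proves the claim. Likewise $\mathbb P(M_x)\le\mathbb P(D_x)$.

Let $X=J\setminus(D_v\cup D_x\cup M_v\cup M_x)$. On $X$, all neighbours of $v$ have height $f(x)$, and all neighbours of $x$ have height $f(v)$. Exchanging the heights of $v$ and $x$ keeps $f$ Lipschitz. Since both degrees are at least $2$, this exchange injects $X$ into $D_v\cap D_x$. Therefore
$$
\mathbb P(J)\le\mathbb P(D_v\cap D_x)+\mathbb P(D_v\cup D_x)+\mathbb P(M_v)+\mathbb P(M_x)\le2\mathbb P(D_v)+2\mathbb P(D_x).
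$$
So $\mathbb P(D_z)\ge\frac14\mathbb P(J)$ for some $z\in\{v,x\}$. By (5), this vertex is lonely with probability $\mathbb P(J)-\mathbb P(D_z)\le\frac34\cdot\frac23=\frac12$. $\square$

*Proof of Theorem 2.* Put $d=n-1$ and let $Y\sim\operatorname{Bin}(d,\frac23)$. The Lipschitz functions with a given partition into clusters correspond bijectively to the height functions on $Q$. So Theorem 1 gives
$$
\mathbb E|f(V)|=\mathbb E\,N(Q)\le\mathbb E\,p(K). \tag{6}
$$

If $G$ is a tree, then $K-1$ has the law of $Y$. For a path, (6) is an equality, so the value for $P_n$ is $\mathbb E\,p(1+Y)$. For any other tree (6) is strict, because $Q=G$ with positive probability. It remains to show that $\mathbb E\,p(K)<\mathbb E\,p(1+Y)$ when $G$ has a cycle.

In that case $G$ has a $2$-connected block $H$ with at least three vertices. Each component of $G-E(H)$ contains exactly one vertex of $H$. Hence, with the root in $H$, the restriction of $f$ to $H$ is uniform. Apply Lemma 8 to $H$, obtaining a vertex $v$.

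Take a spanning tree of $H-v$, add an edge $e$ of $H$ at $v$, and extend the result to a spanning tree of $G$. Replacing $e$ by any other edge of $H$ at $v$ gives another spanning tree. Unless $v$ is lonely in $H$, one of these edges is not a jump. So (2) and (5) give $\mathbb EK\le1+\frac23(d-1)+\frac12$, and by Jensen's inequality
$$
\mathbb E\,p(K)\le p\!\left(\frac{2d}3+\frac56\right). \tag{7}
$$

For $d=2$, the right side is $\frac{25}{12}<\frac{19}9=\mathbb E\,p(1+Y)$.

For $d\ge3$, put $a=1+\frac{4d}3\ge5$. By Lemma 3, the right side of (7) is less than $\frac12p(2a)$. Write $a=m+\theta$ with $m$ an integer and $0\le\theta<1$. Let $Y'$ be a sum of independent Bernoulli variables, $m-1$ of them with parameter $\frac12$ and one with parameter $\frac\theta2$. Its law is the mixture of $\operatorname{Bin}(m-1,\frac12)$ and $\operatorname{Bin}(m,\frac12)$ with weights $1-\theta$ and $\theta$. By Lemma 5 and the linearity of $p$ on $[2m,2m+2]$,
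$$
\tfrac12p(2a)=\mathbb E\,p(1+Y').
$$

Finally, we show that $\mathbb E\,p(1+Y')\le\mathbb E\,p(1+Y)$, following Hoeffding [6]. Vary two of the parameters, $r$ and $r'$, keeping $r+r'$ fixed. Then $\mathbb E\,p(1+Y')$ is an affine function of $rr'$. Its slope is an average of second differences of $p$, so it is nonpositive. Moving $r$ and $r'$ apart therefore does not decrease the expectation.

As long as two parameters lie in $(0,\frac23)$, move them apart until one reaches $0$ or $\frac23$. The parameters sum to $\frac{2d}3$, so the process ends with $d$ parameters equal to $\frac23$ and the rest equal to $0$. This is the law of $Y$. $\blacksquare$

## References

1. I. Benjamini, O. Häggström and E. Mossel, *On random graph homomorphisms into $\mathbb Z$*, J. Combin. Theory Ser. B **78** (2000), 86–114.
2. A. Berger, C. Ji and E. Metz, *On the distribution of range for tree-indexed random walks*, arXiv:1808.04261.
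3. J. Bok and J. Nešetřil, *Graph-indexed random walks on pseudotrees*, Electron. Notes Discrete Math. **68** (2018), 263–268.
4. O. Cohen-Alloro and R. Peled, *Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms*, Ann. Appl. Probab. **30** (2020), 2439–2464.
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968.
6. W. Hoeffding, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. **27** (1956), 713–721.
7. M. Loebl, J. Nešetřil and B. Reed, *A note on random homomorphism from arbitrary graphs to $\mathbb Z$*, Discrete Math. **273** (2003), 173–181.
8. Y. Wu, Z. Xu and Y. Zhu, *Average range of Lipschitz functions on trees*, Mosc. J. Comb. Number Theory **6** (2016), 96–116.
9. Y. Zhu, *Paths maximize the expected range of graph-indexed random walks*, arXiv:2609.19728 (2026).
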